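\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\I{{\mathbb I}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}
\def\cP{{\mathcal P}}
\def\Nm{{\mathbf N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Fr}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}

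\title{Class fields and the finite covers of the adele class space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Connes and Consani attached to each finite abelian extension of $\Q$ a finite cover of the sector $X_\Q$ of the adele class space, in which Frobenius elements appear as monodromies of periodic orbits. We show, for every number field $K$, that this functor is an anti-equivalence onto the covers of $X_K$ which satisfy an analogue of Riemann's vanishing theorem. We also classify all finite covers of $X_K$. Their fundamental group is the direct product of an abelian group, which contains the periodic orbits, and a free profinite group of rank $2^{\aleph_0}$. Finally, over the arithmetic curve inside $X_K$ the functor extends to a fully faithful functor on all finite extensions, and the resulting cover comes from $X_K$ exactly when the extension is abelian.

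\paragraph{Mathematics Subject Classification 2020.} 11R37, 11R56; 11M55, 14F35, 20E18.
\end{abstract}

\tableofcontents

\section{Introduction}

Class field theory has two halves. The reciprocity law describes the Frobenius elements of a given abelian extension, and the existence theorem says which objects on the adelic side come from extensions. Connes and Consani \cite[Theorem 1]{CC1} gave a geometric form to the first half over $\Q$. The scaling flow on
\[
X_\Q=\Q^\times\backslash\A_\Q/\widehat\Z^*
\]
has a periodic orbit $C_p$ of length $\log p$ for each prime $p$. They constructed a functor $L\mapsto X_\Q^L$ from finite abelian extensions to finite covers of $X_\Q$, such that the monodromy of $C_p$ is $\Fr_p$ when $p$ is unramified. Morishita \cite{Mo} related these covers to Deninger's dynamical systems. In \cite{CC2}, Connes and Consani interpreted $X_\Q$ as a Picard monoid. The union $\cX_\Q$ of the generic orbit and the periodic orbits then plays the role of the curve.

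These works concern abelian extensions of $\Q$, and they go from fields to covers. Here we answer, over any number field, three questions which they leave open. Which covers come from fields? What are the other covers? Can the word ``abelian'' be removed?

Let $K$ be a number field and $X_K$ the quotient of $K^\times\backslash\A_K$ by the maximal compact subgroup of the idele class group. For a finite set $S$ of primes, let $X_K(S)$ be the open subset where the components at $S$ are non-zero. The quotient topology is too coarse for a theory of coverings, since already $X_\Q$ has a dense point \cite{LR}. We therefore work equivariantly on $\A_K/\widehat{\mathcal O}^\times$, which is where the covers of \cite{CC1} are locally trivial (Definition \ref{cover}). A finite cover of $X_K(S)$ then has the form $E\times K_\infty$, where $E$ is an equivariant covering of a totally disconnected space of divisors.

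The range of the functor is detected by summation over $K^\times$, the operation used in \cite{C} for the spectral realization of zeros. Let $D\subset E$ be compact open and let $e\in E$ lie above the trivial divisor. Let $h$ be a Schwartz function on $K_\infty$ such that $\widehat h$ has compact support and $h(0)=\widehat h(0)=0$. We say that the cover has the \emph{vanishing property} if, for all such $D,e,h$,
\begin{equation}\label{vanish}
\sum_{\alpha\in K^\times}1_D(\alpha e)\,h(t\alpha)=0\qquad\text{for all sufficiently small }t>0 .
\end{equation}
Small values of $t$ correspond to Arakelov divisors of large degree, so \eqref{vanish} is an analogue of the vanishing of $H^1$ in large degree on a curve. It mentions neither congruences nor a Galois group.

An \emph{abelian algebra} is a finite product of finite abelian extensions of $K$. Our main result is the following.

\begin{theorem1}
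Let $K$ be a number field and $S$ a finite set of primes. The functor $L\mapsto X_K^L$ is an anti-equivalence between abelian algebras unramified outside $S$ and finite covers of $X_K(S)$ with the vanishing property. Moreover, for every abelian algebra $L$:
\begin{enumerate}
\item[(i)] $X_K^L$ restricts to a finite cover of $X_K(S)$ if and only if $L$ is unramified outside $S$.
\item[(ii)] If $\p$ is unramified in $L$, the monodromy of $C_\p$ is $\Fr_\p$.
\item[(iii)] For every place $v$, ramified or not, the orbits above $C_v$ correspond bijectively to the places of $L$ above $v$. The orbit attached to a prime $\mathfrak P$ has length $\log\Nm\mathfrak P$.
\end{enumerate}
\end{theorem1}

Suppose that $K=\Q$ and that the cover is given by a character of $\Q^\times$. The description of the range then comes down to Szeg\H o's theorem on power series with finitely many distinct coefficients \cite{Sz}, together with the fact that periodic completely multiplicative functions are Dirichlet characters. Other characterizations of these characters are given in \cite{KM,HS}. In general there are two further difficulties. A gap in the spectrum does not imply periodicity on a lattice of rank at least two, and most covers are not given by characters. The next result describes all the covers.

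\begin{theorem2}
Let $\Gamma^S$ be the product of the group of fractional ideals prime to $S$ and the group of signs at the real places, and let $\widehat\Gamma^S$ be its profinite completion. The finite covers of $X_K(S)$ are classified by the profinite group
\[
\pi_1(X_K(S))\simeq\widehat\Gamma^S\times\Pi ,
\]
where $\Pi$ is free profinite of rank $2^{\aleph_0}$. The monodromy of $C_\p$ is given by the central element $(\p,1)$. The functor of Theorem 1 is induced by the Artin map on the first factor.
\end{theorem2}

In particular, every finite group is the group of a connected cover of $X_K$ in which all the $C_\p$ have trivial monodromy. So class fields cannot be recognized from the monodromy alone.

In geometric class field theory, every extension of the function field gives a cover of the curve, whereas only the abelian ones come from generalized Jacobians. The same happens here. Let $\cX_K$ be the union of the generic orbit and the $C_v$. We give it the idelic topology of \S\ref{curve}, in which each $C_\p$ is a circle.

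\begin{theorem3}
\leavevmode
\begin{enumerate}
\item[(a)] Over $\cX_K$, the functor of Theorem 1 extends to a fully faithful contravariant functor $L\mapsto\cX_K^L$ on all finite extensions of $K$, and properties {\rm(i)--(iii)} continue to hold.
\item[(b)] The cover $\cX_K^L$ is, outside some finite set $S$, the restriction of a finite cover of $X_K(S)$ if and only if $L/K$ is abelian.
\item[(c)] Let $L/K$ be Galois with non-abelian group $G$. In every $G$-cover of $X_K(S)$, the monodromy of $C_\p$ differs from the class of $\Fr_\p$ on a set of primes of lower density at least $1/|G|$. The same holds for $G$-covers of $\cX_K(S)$ in the topology induced by the adeles.
\end{enumerate}
\end{theorem3}

Thus the abelian hypothesis in the theorem of Connes and Consani can be removed on the curve, and cannot be removed on $X_K$. The functor in (a) depends on a choice of decomposition groups and Frobenius lifts, and we do not describe its range.

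Section \ref{functor} defines finite covers and constructs the class field functor. Theorems 1, 2 and 3 are proved in Sections \ref{existence}, \ref{pi} and \ref{nonab} respectively.

\section{Notations}

The number field $K$ has degree $d$ and $r_1$ real places. A prime is a finite place. We write $\A=\A_f\times K_\infty$ for the adeles, $\I$ for the ideles, $\I^1$ for the ideles of module one, and $U=\prod_\p\mathcal O_\p^\times$. We embed $\R_+^*$ in $K_\infty^\times$ by $\lambda\mapsto\lambda^{1/d}$, so that $\I=\I^1\times\R_+^*$. By strong approximation, $K^\times$ is dense in $\A_f$.

The space $\Omega=\A_f/U$ consists of the families $x=(x_\p)$ with $x_\p\in\Z\cup\{\infty\}$ and $x_\p\ge0$ for almost all $\p$. It is a locally compact, totally disconnected monoid, which we write multiplicatively. The group $J$ of fractional ideals is dense in it. We denote by $1$ the unit ideal, and by $\p^\infty$ the limit of the $\p^n$. Put
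\[
Z=\A/U=\Omega\times K_\infty,\qquad H=\I^1/U,\qquad X_K=H\backslash Z .
\]
For $K=\Q$ one has $H=\Q^\times$. The scaling flow is the action of $\R_+^*$. The orbit $C_v$ is the image in $X_K$ of the adeles obtained from ideles by replacing the component at $v$ with $0$. It is a point if $v$ is archimedean, and $C_\p=\R_+^*/\Nm\p^\Z$.

Let $K_\infty^+$ be the identity component of $K_\infty^\times$, and put
\[
\Gamma=\I/UK_\infty^+=J\times\{\pm1\}^{r_1}.
\]
For a finite set $S$ of primes, the condition ``$a_\p\ne0$ for all $\p\in S$'' defines open subsets $\A_f(S)$, $\Omega(S)$, $Z(S)$ and $X_K(S)$. We let $J^S$ be the group of ideals prime to $S$, and $\Gamma^S=J^S\times\{\pm1\}^{r_1}$.

For a finite product $L$ of finite extensions of $K$, put $F_L=\Hom_K(L,\bar K)$. This defines an anti-equivalence onto finite Galois sets. The reciprocity map $\rec:\I/K^\times\to\Gal(K^{ab}/K)$ is normalized to send uniformizers to arithmetic Frobenius elements. We use two classical facts.

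\begin{fact}[\cite{T}]\label{cft}
The finite sets on which $\I/K^\times$ acts with open kernel are, through $\rec$, exactly the sets $F_L$ with $L$ an abelian algebra. The images of $\mathcal O_\p^\times$ and $K_v^\times$ are the inertia and decomposition groups.
\end{fact}

\begin{fact}[Jordan, Chebotarev]\label{jordan}
A proper subgroup of a finite group $G$ misses some conjugacy class. If $G=\Gal(L/K)$, the primes with Frobenius in a class $c$ have density $|c|/|G|$. Hence any choice of one Frobenius element for each prime outside a finite set generates $G$.
\end{fact}

\section{Abelian extensions of $K$ and finite covers of $X_K$}\label{functor}

\subsection{Finite covers and their monodromy}

\begin{defn}\label{cover}
A finite cover of $X_K(S)$ is a covering space $\widetilde Z\to Z(S)$ with finite fibers, together with a continuous lift of the action of $H$. Morphisms are the equivariant continuous maps over $Z(S)$. For a finite group $G$, a $G$-cover is a finite cover with a right action of $G$ by automorphisms which is simply transitive on each fiber.
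\end{defn}

\begin{lem}\label{reduce}
$(i)$ The scaling flow lifts uniquely to every finite cover. The lift commutes with $H$ and with morphisms, so that $\I/U$ acts.

$(ii)$ The functor $E\mapsto E\times K_\infty$ is an equivalence from $\Gamma$-equivariant finite coverings of $\Omega(S)$ to finite covers of $X_K(S)$.

$(iii)$ For $\p\notin S$, the part of $H\backslash\widetilde Z$ above $C_\p$ is, as a set with a flow, the mapping torus $\p^\Z\backslash(E_{\p^\infty}\times\R_+^*)$. The monodromy of $C_\p$, that is, the return map of the flow, is the action of $\p^{-1}$ on the fiber $E_{\p^\infty}$.
\end{lem}

\begin{proof}
$(i)$ This is the existence and uniqueness of lifts of homotopies.

$(ii)$ Let $E$ be the part of $\widetilde Z$ above $\Omega(S)\times\{0\}$. The homotopy $(x,a)\mapsto(x,ta)$, $0\le t\le1$, commutes with $\I/U$. Lifting it gives a natural equivariant isomorphism $\widetilde Z\simeq E\times K_\infty$. The connected group $K_\infty^+$ preserves the finite fibers of $E$, so it acts trivially on $E$.

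$(iii)$ The set $\{\p^\infty\}\times\R_+^*$ meets every $H$-orbit above $C_\p$. The elements of $H$ which take one of its points to another are the powers of $(\p,\Nm\p)\in J\times\R_+^*$. Thus $(e,\Nm\p\,\lambda)$ is identified with $(\p^{-1}e,\lambda)$.
\end{proof}

From now on we identify a cover with $E$. Since the orbit $J$ is dense, an invariant locally constant function on $\Omega(S)$ is constant. In particular all the fibers $E_x$ have the same cardinality.

\subsection{The class field functor}

Let $L$ be an abelian algebra. The ideles act on $\A\times F_L$ by
\[
u(a,\iota)=(ua,\rec(u)^{-1}\iota).
\]
They act on $\A_f\times F_L$ by the same formula, with the finite part $u_f$ acting on $a$. Define
\[
X_K^L=\I^1\backslash(\A\times F_L),\qquad E_L=U\backslash(\A_f\times F_L).
\]
Then $\Gamma$ acts on $E_L$, and $X_K^L=H\backslash(E_L\times K_\infty)$. For $K=\Q$ the restriction of $\rec^{-1}$ to $\widehat\Z^*$ (meaning $u\mapsto\rec(u)^{-1}$) is the cyclotomic isomorphism, so these are the covers of \cite{CC1}. For general $K$, the spaces $E_L$ are finite levels of the spaces underlying the Bost--Connes systems of \cite{HP,LLN}.

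\begin{prop}\label{local}
Statements {\rm(i)--(iii)} of Theorem 1 hold.
\end{prop}

\begin{proof}
Suppose that $L$ is unramified outside $S$. Then $U$ acts on $F_L$ through $U_S=\prod_{\p\in S}\mathcal O_\p^\times$. A choice of uniformizers at $S$ identifies $\A_f(S)/\prod_{\p\notin S}\mathcal O_\p^\times$ with $U_S\times\Omega(S)$. Hence the part of $E_L$ above $\Omega(S)$ is homeomorphic, over $\Omega(S)$, to $\Omega(S)\times F_L$.

In general, the fiber of $E_L$ at $1$ is $F_L$, and the fiber at $\p^\infty$ is the quotient of $F_L$ by the inertia group. The latter is smaller if $\p$ ramifies. This proves (i).

The proof of Lemma \ref{reduce}$(iii)$ applies to $E_L$ at every prime, and $\p^{-1}$ acts on the fiber at $\p^\infty$ by Frobenius. This gives (ii). The cycles of this permutation correspond to the primes $\mathfrak P\mid\p$, and their lengths are the residue degrees. This gives (iii) at the primes.

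Let $v$ be archimedean. The stabilizer in $\I^1$ of an adele representing $C_v$ is the group of elements of module one in $K_v^\times$. Its image is the decomposition group, whose orbits on $F_L$ are the places above $v$.
\end{proof}

\begin{rem}
For $K=\Q$ the group $H$ acts freely where $a_\infty\ne0$, so there the fibers of $X_\Q^L\to X_\Q$ are those of $E_L$. The ramification at $\infty$ found in \cite{CC1} comes from the isotropy of $H$ along $a_\infty=0$. In Definition \ref{cover} it is recorded by the action of this isotropy.
\end{rem}

\subsection{Return sets}

Let $E$ be a finite cover, $D\subset E$ a compact open set, and $e\in E_1$. The group $K^\times$ acts on $E$ through $\Gamma$. We call
\[
\Lambda(D,e)=\{\alpha\in K^\times\mid\alpha e\in D\}
\]
a \emph{return set}. It is contained in a fractional ideal. A \emph{congruence set} is a set of the form $K^\times\cap B$ with $B\subset\A_f$ compact open.

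\begin{prop}\label{criterion}
The functor $L\mapsto E_L$, from abelian algebras unramified outside $S$ to finite covers of $X_K(S)$, is fully faithful. A cover belongs to its essential image if and only if all its return sets are congruence sets.
\end{prop}

\begin{proof}
By a \emph{lift} we mean a continuous $K^\times$-equivariant map $s:\A_f(S)\to E$ over $\Omega(S)$. The set where two lifts agree is open, closed and $K^\times$-invariant. As $K^\times$ is dense, two lifts which agree at one point are equal. The group $\I/K^\times K_\infty^+$ acts on lifts by
\[
(us)(a)=u^{-1}\cdot s(u_fa).
\]

For $E=E_L$, the maps $s_\iota(a)=[a,\iota]$ are lifts. Their values at $1$ show that they are distinct and that there are no others. One has $us_\iota=s_{\rec(u)\iota}$. A morphism $E_L\to E_{L'}$ therefore induces an equivariant map $F_L\to F_{L'}$, and it is the morphism defined by that map. This proves full faithfulness. If $e=s_\iota(1)$, then $\Lambda(D,e)=K^\times\cap s_\iota^{-1}(D)$. This is a congruence set because $s_\iota$ is proper.

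Conversely, assume that all return sets of $E$ are congruence sets, and fix $e\in E_1$. Let $V\subset\Omega(S)$ be a compact open set above which $E$ is a disjoint union of sheets $D_i$. Write $\Lambda(D_i,e)=K^\times\cap B_i$. A compact open subset of $\A_f$ is the closure of its intersection with $K^\times$, so the $B_i$ partition the inverse image of $V$. Lifting $B_i$ to $D_i$ extends $\alpha\mapsto\alpha e$ continuously. By density, these local extensions glue to a lift $s$ with $s(1)=e$.

Let $F$ be the set of lifts. It follows that evaluation at any point is a bijection from $F$ to the corresponding fiber. For $u\in U$ close to $1$ one has $(us)(1)=s(u)=s(1)$, so the action on $F$ has open kernel. By Fact \ref{cft}, $F=F_L$ for an abelian algebra $L$. For $\p\notin S$, the group $\mathcal O_\p^\times$ fixes any $a$ with $a_\p=0$, so it acts trivially on $F$. Thus $L$ is unramified outside $S$. Finally, $(a,s)\mapsto s(a)$ is $\I$-equivariant, and it induces a morphism $E_L\to E$ which is bijective on fibers.
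\end{proof}

\section{The existence theorem}\label{existence}

We now derive congruences from the archimedean condition \eqref{vanish}. A gap in the spectrum first gives a difference equation involving finitely many directions. The action of $K^\times$ then moves these directions into general position.

\subsection{Difference operators}

Put $\Delta_wf(\alpha)=f(\alpha+w)-f(\alpha)$. The operator $\Delta_w$ divides $\Delta_{nw}$ for every integer $n\geq1$. We use a theorem of Kari and Szabados.

\begin{fact}[{\cite[\S3]{KS}}]\label{ks}
Let $f:\Z^d\to\Z$ be bounded, and suppose that $Q*f=0$ for some non-zero finitely supported $Q$. Then $\Delta_{w_1}\cdots\Delta_{w_m}f=0$ for some non-zero $w_1,\dots,w_m\in\Z^d$.
\end{fact}

The following auxiliary lemma takes the place of Szeg\H o's theorem. Related statements for stationary processes can be found in \cite{BSW,La}.

\begin{lem}\label{gap}
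Let $f:\Z^d\to\C$ be bounded, with integer values outside $0$. Suppose that the distribution $\widehat f$ vanishes on a non-empty open subset of $\R^d/\Z^d$. Then $\Delta_{w_1}\cdots\Delta_{w_m}f=0$ for some non-zero $w_i\in\Z^d$.
\end{lem}

\begin{proof}
Choose a closed ball $B$ and a smooth function $\psi$ which equals $0$ near $B$ and $1$ near the support of $\widehat f$. For finitely supported $P$, let $\|P\|$ be the $\ell^1$-norm of the Fourier coefficients of $\psi\widehat P$. This seminorm satisfies
\[
|P*f|_\infty\le\|P\|\,|f|_\infty,\qquad\|P\|\le C|P|_1 .
\]
Let $V$ be the Hilbert space of complex functions supported in $\{-N,\dots,2N\}^d$. Its dimension is $n=(3N+1)^d$. Fix $g\in C_c^\infty((-1,2)^d)$ equal to $1$ on $[0,1]^d$. For $\theta\in B\cap(N^{-1}\Z/\Z)^d$, put $P_\theta(k)=g(k/N)e^{2\pi ik\cdot\theta}$. By the Poisson formula,
\[
\widehat P_\theta(\xi)=N^d\sum_{l\in\Z^d}\widehat g\bigl(N(\xi-\theta+l)\bigr).
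\]
Since $B$ is at positive distance from the support of $\psi$, we get $\|P_\theta\|\le C_MN^{-M}$ for every $M$.

The restrictions of the $P_\theta$ to $\{0,\dots,N-1\}^d$ are orthogonal, of norm $N^{d/2}$. For large $N$, the $P_\theta$ therefore span a subspace $V'$ of dimension at least $\delta n$, where $\delta>0$ depends only on $B$. If $P=\sum c_\theta P_\theta$, then $|P|_2\ge N^{d/2}|c|_2\ge|c|_1$, and so $\|P\|\le C_MN^{-M}|P|_2$.

Extend a real orthonormal basis of $V'$ to a real orthonormal basis $v_1,\dots,v_{2n}$ of $V$. Then $\|v_i\|\le\kappa_i$, where $\kappa_i=C_MN^{-M}$ for $v_i\in V'$ and $\kappa_i=Cn^{1/2}$ otherwise. Fix $\epsilon>0$ with $\epsilon|f|_\infty<1$. On the box
\[
\Bigl\{\sum t_iv_i\ \Big|\ |t_i|\le\epsilon/(2n\kappa_i)\Bigr\}
\]
one has $\|P\|\le\epsilon$. The $2n$-th root of its volume is at least a positive constant times $N^{\delta M-3d/2}$. Take $M>2d/\delta$ and then $N$ large. Minkowski's theorem gives a non-zero $P$ with values in $\Z[i]$ and $|P*f|_\infty<1$.

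Outside a finite set, $P*f$ takes values in $\Z[i]$, and hence vanishes. Its Fourier transform is then a trigonometric polynomial vanishing on $B$, so $P*f=0$. The function $Q=\overline P*P$ is non-zero and integer-valued, and $Q*f=0$. Evaluating this equation at a point of the support of $Q$ shows that $f(0)\in\Q$. Fact \ref{ks} now applies to a multiple of $f$.
\end{proof}

Consider the bounded functions $K\to\C$ which are supported in a fractional ideal. Let $\cP$ consist of those which are invariant under translation by a lattice of $K$. These are the restrictions of the Bruhat--Schwartz functions on $\A_f$. For a finite set $W\subset K^\times$, let $M(W)$ consist of those which are killed by a product of operators $\Delta_w$ with $w\in\Q^\times W$.

\begin{lem}\label{directions}
$(i)$ The set $M(W)$ is a vector space, stable under multiplication by $\cP$. If $f\in M(W)$ and $b\in K^\times$, then $f(b\,\cdot)\in M(b^{-1}W)$.

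$(ii)$ If every element of $W_1\times\dots\times W_d$ is a basis of $K$ over $\Q$, then $\bigcap_jM(W_j)\subset\cP$.
\end{lem}

\begin{proof}
$(i)$ A sum is killed by the product of the two operators. Given $\phi\in\cP$, replace each $w$ by a multiple which is a period of $\phi$. The resulting operator commutes with multiplication by $\phi$. The last assertion is a change of variable.

$(ii)$ Let $f$ belong to the intersection. Choose a lattice containing its support and the vectors which occur in the $d$ products. A character of this lattice in the support of $\widehat f$ is, for each $j$, trivial on one of the vectors of the $j$-th product. So it is trivial on one of finitely many sublattices of finite index. Thus $\widehat f$ is supported on a finite set of characters of finite order. It follows that $f$ is a polynomial on each coset of some sublattice of finite index. Being bounded, it is constant on these cosets.
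\end{proof}

\subsection{The spectrum of a return set}

\begin{thm}\label{dichotomy}
Let $\Lambda=\Lambda(D,e)$ be a return set of an arbitrary finite cover of $X_K(S)$. Suppose that the Fourier transform of the measure $\sum_{\alpha\in\Lambda}\delta_\alpha$ on $K_\infty$ is constant on some non-empty open set. Then $\Lambda$ is a congruence set.
\end{thm}

\begin{proof}
We may assume $\Lambda\neq\emptyset$. Let $c$ be the constant and put $f=1_\Lambda-c\,1_{\{0\}}$. By Lemma \ref{gap},
\begin{equation}\label{diff}
\Delta_{w_1}\cdots\Delta_{w_m}f=0
\end{equation}
for some $w_i\in K^\times$. Let $W_0$ be the set of the $w_i$. Call $z\in\A_f$ \emph{regular} if $f$ is constant on the intersection of $K$ with a neighborhood of $z$. The support of $f$ lies in a compact open subset of $\A_f$, so it suffices to show that every $z$ is regular.

\emph{Step 1: a set of directions common to all dilates.} For $b\in K^\times$, let $\phi_b$ be the characteristic function of $b^{-1}D$. Then $f(b\alpha)=\phi_b(\alpha e)$ for $\alpha\ne0$. For $x\in\Omega(S)$, let $R_x$ be the span of the restrictions of the $\phi_b$ to $E_x$. Its dimension is at most the degree of the cover. Choose $x$ where this dimension takes its largest value $r$, and choose $b_1,\dots,b_r$ giving a basis of $R_x$.

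The $\phi_{b_i}$ remain independent on the fibers near $x$. By maximality, they give a basis of $R_y$ for all $y$ near $x$. Inside this neighborhood take a non-empty compact open set $V$ which does not contain the class of $0$. Above $V$ we have
\[
\phi_b=\sum_ic_{b,i}\,\phi_{b_i}\qquad(b\in K^\times)
\]
with locally constant functions $c_{b,i}$ on $V$. Let $B\subset\A_f$ be the inverse image of $V$. Extending the $c_{b,i}$ by zero, we view them as elements of $\cP$ supported in $B$. Then
\[
1_B\,f(b\,\cdot)=\sum_ic_{b,i}\,f(b_i\,\cdot)\in M(W),\qquad W=\bigcup_ib_i^{-1}W_0 .
\]
Neither $B$ nor $W$ depends on $b$. Changing variable, we obtain
\begin{equation}\label{moved}
1_{bB}\,f\in M(bW)\qquad\text{for all }b\in K^\times .
\end{equation}

\emph{Step 2: general points are regular.} The set $B$ contains a non-empty open set $\prod_{\p\in T}B_\p\times\prod_{\p\notin T}\mathcal O_\p$ with $T$ finite. Suppose that $z_\p\ne0$ for all $\p\in T$. Then $\{y\in\A_f\mid yz\in B\}$ is open and non-empty, so it contains a coset of a lattice of $K$. Such a coset is Zariski dense in the $\Q$-vector space $K$, and inversion is birational. Hence the set of $\beta\in K^\times$ with $z\in\beta B$ is Zariski dense.

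For each $(u_1,\dots,u_d)\in W^d$, the determinant of $(\beta_1u_1,\dots,\beta_du_d)$ over $\Q$ is a non-zero polynomial in $(\beta_1,\dots,\beta_d)$. We can thus choose the $\beta_j$ so that none of these determinants vanishes and $z\in B':=\bigcap_j\beta_jB$. By \eqref{moved} and Lemma \ref{directions},
\[
1_{B'}f\in\bigcap_jM(\beta_jW)\subset\cP .
\]
So $z$ is regular.

\emph{Step 3: all points are regular.} Let $z$ be arbitrary. Equation \eqref{diff} remains true with $n_iw_i$ in place of $w_i$, for any positive integers $n_i$. Writing $w_I=\sum_{i\in I}n_iw_i$, it reads
\[
f(\alpha)=\sum_{\emptyset\ne I\subset\{1,\dots,m\}}(-1)^{|I|+1}f(\alpha+w_I).
\]
For $\p\in T$ and $I\ne\emptyset$, the solutions $(n_i)$ of $z_\p+w_I=0$ lie in a proper affine subspace of $\Q^m$. Choose $(n_i)$ outside these finitely many subspaces. All the points $z+w_I$ are then regular by Step 2, and the formula shows that $z$ is regular.
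\end{proof}

\subsection{The range of the class field functor}

Together with Propositions \ref{local} and \ref{criterion}, the next statement proves Theorem 1.

\begin{thm}
For a finite cover $E$ of $X_K(S)$, the following are equivalent.
\begin{enumerate}
\item[(1)] $E\simeq E_L$ for an abelian algebra $L$ unramified outside $S$.
\item[(2)] $E$ has the vanishing property.
\item[(3)] For every return set $\Lambda$, the Fourier transform of $\sum_{\alpha\in\Lambda}\delta_\alpha$ is constant on some non-empty open set.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Up to the point $0$, a congruence set is a finite union of cosets of a lattice. Since $h(0)=0$, the Poisson formula writes the sum in \eqref{vanish} as $t^{-d}\sum_\xi c_\xi\widehat h(\xi/t)$, where $\xi$ runs through the dual lattice. Every term vanishes for small $t$.

$(2)\Rightarrow(3)$. Fix a closed ball $B$, not containing $0$, in the dual of $K_\infty$. The functions $h$ with $\widehat h$ smooth, supported in $B$ and of integral zero form a Fr\'echet space. They satisfy $h(0)=\widehat h(0)=0$. By (2), this space is the union of the closed subspaces defined by $\sum_{\alpha\in\Lambda}h(\alpha/k)=0$, for $k=1,2,\dots$. By Baire's theorem, one of them is the whole space. So the Fourier transform in (3) annihilates all test functions of integral zero supported in some ball. It is therefore constant inside that ball.

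$(3)\Rightarrow(1)$. This follows from Theorem \ref{dichotomy} and Proposition \ref{criterion}.
\end{proof}

\section{The fundamental group of $X_K(S)$}\label{pi}

Finite limits, finite colimits and images of finite covers are computed fiber by fiber. A morphism which is bijective on $E_1$ is an isomorphism, since the set where it is bijective is open, closed and invariant. So the finite covers form a Galois category with fiber functor $E\mapsto E_1$ \cite[Exp.~V]{SGA}. We denote its group by $\pi_1(X_K(S))$.

Let $\Omega^S\subset\Omega$ be defined by $x_\p=0$ for $\p\in S$. The space $\Omega(S)$ is the product of $\Omega^S$ and the discrete group generated by $S$. We may therefore regard finite covers as $\Gamma^S$-equivariant finite coverings of $\Omega^S$.

\subsection{The periodic orbits are central}

The next lemma extends the monodromy of $C_\p$ to an automorphism of the whole cover.

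\begin{lem}\label{central}
Let $E$ be a finite cover and $\p\notin S$.

$(i)$ The limit $\ell_\p(e)=\lim_{m\to\infty}\p^{m!}e$ exists for every $e\in E$. The map $\ell_\p$ is continuous, commutes with $\Gamma^S$ and with morphisms, and maps $E_x$ bijectively onto $E_{\p^\infty x}$.

$(ii)$ There is a unique automorphism $\tau_\p$ of $E$ with $\ell_\p\tau_\p=\p^{-1}\ell_\p$. It commutes with all morphisms. On the fibers where $x_\p=\infty$, it is the action of $\p^{-1}$.
\end{lem}

\begin{proof}
$(i)$ The point $\p^\infty x$ has a basis of neighborhoods $V=\{y_\p\ge k\}\times V'$, and these satisfy $\p V\subset V$. If $V$ is small enough, the cover is $V\times F$ above $V$, and
\[
\p(y,\iota)=(\p y,g\iota)
\]
for a fixed permutation $g$ of $F$. Hence $\ell_\p(y,\iota)=(\p^\infty y,\iota)$ above $V$. For large $n$ the open set $\p^{-n}V$ contains $x$, and above it $\ell_\p=\p^{-n}\ell_\p\p^n$. This proves existence, continuity and bijectivity. The commutation properties follow by passing to the limit.

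$(ii)$ By $(i)$, $\ell_\p$ identifies $E$, naturally and equivariantly, with its pullback under $x\mapsto\p^\infty x$. The element $\p^{-1}$ acts on each fiber $E_{\p^\infty x}$ and commutes with $\Gamma^S$. So it defines an automorphism of this pullback, and we let $\tau_\p$ be the corresponding automorphism of $E$. Finally, $\ell_\p$ is the identity where $x_\p=\infty$.
\end{proof}

The signs act trivially on $\Omega^S$, so they also define automorphisms of $E$. All these automorphisms commute with morphisms, and hence with each other. We obtain a natural homomorphism $\tau:\Gamma^S\to\Aut(E)$, that is, a homomorphism from $\Gamma^S$ to the center of $\pi_1(X_K(S))$. Call $E$ \emph{neutral} if $\tau$ is trivial on it. Let $\Pi$ be the quotient of $\pi_1(X_K(S))$ which classifies the neutral covers.

\begin{prop}\label{product}
One has $\pi_1(X_K(S))\simeq\widehat\Gamma^S\times\Pi$. The monodromy of $C_\p$ is conjugate to the action of $(\p,1)$. On the fiber $F_L$ of $E_L$, the group $\Pi$ acts trivially and $\Gamma^S$ acts by the Artin map.
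\end{prop}

\begin{proof}
Let $E^0$ be the covering $E$ with the new action $\gamma*e=\gamma\,\tau_\gamma(e)$. Since $\tau_\p$ has finite order, the maps $\ell_\p$ are unchanged, and it follows that $E^0$ is neutral. The group $\Gamma^S$ still acts on $E^0$ by the automorphisms $\tau_\gamma$.

Conversely, take a neutral cover $E^0$ and a homomorphism $\sigma:\Gamma^S\to\Aut(E^0)$. The action $\gamma e=\gamma*\sigma_\gamma^{-1}(e)$ defines a cover with $\tau=\sigma$. These two constructions are mutually inverse, and they preserve fibers and morphisms. So finite covers correspond to finite sets with commuting actions of $\Gamma^S$ and $\Pi$. This gives the product decomposition.

The monodromy of $C_\p$ is the restriction of $\tau_\p$ to $E_{\p^\infty}$. The conjugacy class of $\tau_\p$ on $E_x$, taken in the symmetric group or, for a $G$-cover, in $G$, is locally constant and invariant. It is therefore the same at $\p^\infty$ and at $1$.

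Finally, use adeles and ideles with components $1$ at $S$. This identifies the part of $E_L$ above $\Omega^S$ with $\Omega^S\times F_L$, with action $\gamma(x,\iota)=(\gamma x,\rec(\gamma)^{-1}\iota)$. Thus $\tau_\gamma=\rec(\gamma)$, and $E_L^0$ is trivial.
\end{proof}

\subsection{The neutral covers}

List the primes outside $S$ as $\p_1,\p_2,\dots$, and put
\[
\Omega_n=\prod_{i\ge n}\{0,1,\dots,\infty\},\qquad
\Omega^{(n)}=(\Z\cup\{\infty\})^{n-1}\times\Omega_n,\qquad
J_n=\langle\p_1,\dots,\p_{n-1}\rangle .
\]
The $\Omega^{(n)}$ form an increasing open cover of $\Omega^S$, and $\Omega^{(n)}$ is stable under $J_n$. We regard functions on $\Omega_n$ as functions on $\Omega^{(n)}$.

Let $G$ be a finite group, and let $b=(b_n)$ be a sequence of continuous maps $b_n:\Omega_n\to G$ with $b_n(1)=1$. Let $J_n$ act on the chart $\Omega^{(n)}\times G$ through the first factor. Embed this chart in the next one by
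\[
(x,g)\longmapsto(x,b_n(x)g).
\]
The embedding is $J_n$-equivariant, so $J^S$ acts on the union $E(b)$ of the charts. We let the signs act trivially. Each $\p_i$ acts trivially on the fibers above its fixed points, so $E(b)$ is a neutral $G$-cover. It has the base point $e_0=(1,1)$.

\begin{lem}\label{charts}
Every neutral $G$-cover with a base point above $1$ is isomorphic to some $(E(b),e_0)$.
\end{lem}

\begin{proof}
The map $\ell_{\p_1}\cdots\ell_{\p_{n-1}}$ identifies the part of $E$ above $\Omega^{(n)}$ with the pullback of its part above $\{\infty\}^{n-1}\times\Omega_n$. Since $E$ is neutral, this map is $J_n$-invariant. A principal $G$-bundle on the compact totally disconnected space $\Omega_n$ is trivial. We thus obtain charts $\Omega^{(n)}\times G$ on which $J_n$ acts through the first factor, and we normalize them at the base point. The transition function from the $n$-th chart to the next is continuous and $J_n$-invariant. It factors through $\Omega_n$, because $\Z$ is dense in $\Z\cup\{\infty\}$.
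\end{proof}

We use the following criterion of Chatzidakis and Mel'nikov.

\begin{fact}[{\cite[\S25.1]{FJ}}]\label{free}
Let $\mathfrak m$ be an infinite cardinal. A profinite group $\Pi$ is free of rank $\mathfrak m$ if and only if, for every surjection of finite groups $G\to\bar G$ with non-trivial kernel, every continuous surjection $\Pi\to\bar G$ has exactly $\mathfrak m$ continuous surjective lifts $\Pi\to G$.
\end{fact}

The next statement completes the proof of Theorem 2.

\begin{thm}
The group $\Pi$ is free profinite of rank $2^{\aleph_0}$.
\end{thm}

\begin{proof}
Continuous homomorphisms $\Pi\to G$ correspond to isomorphism classes of pointed neutral $G$-covers. The image of the homomorphism consists of the $g$ such that $e_0g$ lies in the smallest open and closed invariant set containing $e_0$. By Lemma \ref{charts}, there are at most $2^{\aleph_0}$ homomorphisms.

In the first chart of $E(b)$ one has
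\[
\p_ne_0=(\p_n,g_n),\qquad g_n=\bigl(b_n(\p_n)\cdots b_1(\p_n)\bigr)^{-1}.
\]
Moreover $\p_n\to1$ in $\Omega_1$. This has two consequences. First, a value taken infinitely often by $(g_n)$ belongs to the image of $\Pi\to G$. Second, isomorphic pointed covers have the same $g_n$ for large $n$. Indeed, in the first chart an isomorphism has the form $(x,g)\mapsto(x,u(x)g)$, with $u$ continuous and $u(1)=1$.

Now let $G\to\bar G$ be as in Fact \ref{free}. Represent the given surjection $\Pi\to\bar G$ by a sequence $\bar b$, with associated elements $\bar g_n$. Let $g_n\in G$ be arbitrary lifts of the $\bar g_n$. The points $1$ and $\p_n$ of $\Omega_n$ are distinct. So we can choose, by induction on $n$, continuous lifts $b_n$ of $\bar b_n$ which satisfy $b_n(1)=1$ and produce these $g_n$. The cover $E(b)$ defines a lift $\Pi\to G$.

Some $\bar g\in\bar G$ occurs infinitely often among the $\bar g_n$. Prescribe $g_n$ on a set of indices with infinite complement, in such a way that every lift of $\bar g$ occurs infinitely often. The image of $\Pi\to G$ then contains the kernel of $G\to\bar G$, and so equals $G$. At each of the remaining indices there are at least two choices. This gives $2^{\aleph_0}$ sequences up to eventual equality, and hence $2^{\aleph_0}$ surjective lifts.
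\end{proof}

\begin{cor}
Let $G$ be a finite group and $(c_\p)_{\p\notin S}$ a family of conjugacy classes. It is the family of monodromies of a $G$-cover of $X_K(S)$ if and only if some abelian subgroup of $G$ meets every $c_\p$. The cover can be chosen connected if and only if every $c_\p$ is central.
\end{cor}

\begin{proof}
A $G$-cover is given by a homomorphism $\widehat\Gamma^S\times\Pi\to G$, and it is connected when this homomorphism is surjective. The group $J^S$ is free abelian on the primes outside $S$, and $\Pi$ surjects onto every finite group.
\end{proof}

\section{Non-abelian extensions and finite covers of $\cX_K$}\label{nonab}

\subsection{The curve and its covers}\label{curve}

For a place $v$, let $\I^v$ be the group of ideles away from $v$, with its idelic topology. Put $Z_v=(K_v\times\I^v)/U$. Each $Z_v$ contains $\I/U$ as an open subset. Let $\cZ$ be the space obtained by gluing the $Z_v$ along this subset, and put $\cX_K=H\backslash\cZ$. We call this topology \emph{idelic}. The natural map $\cZ\to Z$ is a continuous injection, but not an embedding. Removing the points above $C_\p$ for $\p\in S$ defines $\cZ(S)$ and $\cX_K(S)$. Finite covers and their monodromy are defined as before, and Lemma \ref{reduce}$(i)$ holds with the same proof.

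We build covers by gluing along decomposition groups, as one does for Weil-\'etale sheaves (compare \cite{Mor}). Choose a place of $\bar K$ above each $v$. For a prime $v$, let $I_v$ be its inertia group and $\varphi_v$ a lift of Frobenius, and put $\rho_v(u)=\varphi_v^{\operatorname{ord}_v(u)}$. For archimedean $v$, put $I_v=1$. Let $\rho_v(u)$ be the complex conjugation at the chosen place if $v$ is real and $u_v<0$, and let $\rho_v(u)=1$ otherwise. In each case $\rho_v:\I/U\to\Gal(\bar K/K)$ is a locally constant homomorphism whose image normalizes $I_v$.

Let $L/K$ be any finite extension. Let $Z_v^L$ be the quotient of $Z_v\times F_L$ in which $(a,\iota)$ is identified with $(a,\sigma\iota)$ when $a_v=0$ and $\sigma\in I_v$. The group $\I/U$ acts on it by
\[
u(a,\iota)=(ua,\rho_v(u)^{-1}\iota).
\]
The map $(a,\iota)\mapsto(a,\rho_v(a)\iota)$ identifies the part of $Z_v^L$ above $\I/U$ with $(\I/U)\times F_L$, where the action is now on the first factor only. We glue the $Z_v^L$ along these identifications to a space $\cZ^L$, and put $\cX_K^L=H\backslash\cZ^L$. The construction is functorial in the Galois set $F_L$.

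\begin{prop}\label{full}
$(i)$ The covers $\cX_K^L$ have properties {\rm(i)--(iii)} of Theorem 1.

$(ii)$ If $L$ is abelian, $\cZ^L$ is naturally the pullback of $E_L\times K_\infty$ to $\cZ$.

$(iii)$ For every $S$, the equivariant continuous maps $\cZ^L\to\cZ^{L'}$ over $\cZ(S)$ correspond bijectively to the Galois-equivariant maps $F_L\to F_{L'}$.
\end{prop}

\begin{proof}
$(i)$ The map $Z_\p^L\to Z_\p$ is a covering exactly when $I_\p$ acts trivially on $F_L$, that is, when $\p$ is unramified in $L$. The part of $\cX_K^L$ above $C_\p$ is the mapping torus of $\varphi_\p$ on $I_\p\backslash F_L$. The fiber above an archimedean $C_v$ is the quotient of $F_L$ by the decomposition group. One concludes as in Proposition \ref{local}.

$(ii)$ On $(\I/U)\times F_L$ use the equivariant isomorphism $(a,\iota)\mapsto[a,\rec(a)^{-1}\iota]$. For a prime $v$, choose a uniformizer $\varpi$ such that $\rec(\varpi)$ acts on $F_L$ as $\varphi_v$, and represent the points of $Z_v$ with $a_v\in\varpi^\Z\cup\{0\}$. For every place $v$, the isomorphism then reads
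\[
(a,\iota)\longmapsto[a,\rec(a^v)^{-1}\iota]
\]
in the chart $Z_v^L$, where $a^v$ is the component in $\I^v$. This formula extends it to an isomorphism across $a_v=0$.

$(iii)$ Above $\I/U$, a morphism is a locally constant $H$-invariant family of maps $F_L\to F_{L'}$. Since $H\backslash(\I/U)=\R_+^*$ is connected, the family consists of a single map $\theta$. This map determines the morphism, because $\I/U$ is dense in $Z_v$ and the charts are Hausdorff.

Let $\p\notin S$ be unramified in $L$ and $L'$. In the charts at $\p$, the morphism is $\varphi_\p^{-m}\theta\varphi_\p^m$ above the point $\p^m$. By continuity at $\p^\infty$ this sequence is eventually constant, so $\theta$ commutes with $\varphi_\p$. Fact \ref{jordan}, applied to a Galois extension containing $L$ and $L'$, shows that $\theta$ is Galois-equivariant.
\end{proof}

This proves Theorem 3(a).

\subsection{The obstruction on $X_K$}

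\begin{proof}[Proof of Theorem 3(b)]
If $L$ is abelian, apply Proposition \ref{full}$(ii)$. Conversely, suppose that $\cZ^L$ is, above $\cZ(S)$, the pullback of a finite cover of $X_K(S)$. Then $L$ is unramified outside $S$. For $\p\notin S$, the automorphism $\tau_\p$ of Lemma \ref{central} restricts to $\cZ^L$. By Proposition \ref{full}$(iii)$, it is given by a permutation of $F_L$ which commutes with the Galois action. Above $C_\p$ it is the monodromy, so this permutation is $\varphi_\p$.

Thus all the $\varphi_\p$ with $\p\notin S$ are central in the group of the Galois closure of $L$. They generate this group by Fact \ref{jordan}, so it is abelian.
\end{proof}

It remains to show that the obstruction is already present on the curve, once it carries the adelic topology.

\begin{lem}\label{commute}
Give $\cZ(S)$ the topology induced from $Z$, and consider a $G$-cover of $\cX_K(S)$ for this topology. Let $\p\notin S$, and let $g_\p\in G$ represent the monodromy of $C_\p$. Then for all but finitely many $\q$, the monodromy class of $C_\q$ meets the centralizer of $g_\p$.
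\end{lem}

\begin{proof}
The subgroup $J\subset\I/U$ acts on the part of the cover above
\[
\mathcal V=\{x\in\Omega\mid(x,1)\in\cZ(S)\}=J\cup\bigcup_{\q\notin S}J\q^\infty .
\]
The point $\p^\infty$ has a basis of neighborhoods
\[
V=\{x\in\mathcal V\mid x_\p\ge k,\ \ x_\q=0\text{ for }\q\in T,\ \ x_\q\ge0\text{ for all }\q\},
\]
where $k\geq0$, the set $T\supset S$ is finite, and $\p\notin T$. For $V$ small enough, the cover is $V\times G$ above $V$, and $\p(x,\gamma)=(\p x,g\gamma)$ with $g=g_\p^{-1}$.

Let $\q\notin T\cup\{\p\}$. Then $\q V\subset V$, and $\q(x,\gamma)=(\q x,c(x)\gamma)$ for a continuous map $c:V\to G$. Since $\p$ and $\q$ commute,
\[
c(\p^mx)=g^mc(x)g^{-m}\qquad(m\geq0).
\]
For $x=\p^k\q^n$ with $n\geq0$, the points $\p^mx$ converge to $\p^\infty\q^n\in V$. The sequence above is therefore eventually constant, so $c(\p^k\q^n)$ commutes with $g$. Letting $n\to\infty$, we find that $c(\p^k\q^\infty)$ commutes with $g$. Its inverse represents the monodromy of $C_\q$.
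\end{proof}

\begin{proof}[Proof of Theorem 3(c)]
By restriction, it suffices to treat the covers of Lemma \ref{commute}. Suppose first that all the monodromies are central. Then they differ from Frobenius at every prime outside $S$ whose Frobenius class is not central. Otherwise some $g_\p$ is not central, and by Fact \ref{jordan} its centralizer misses a conjugacy class $c$. By Lemma \ref{commute}, the monodromy differs from Frobenius at all but finitely many primes with Frobenius in $c$. In both cases Chebotarev's theorem gives lower density at least $1/|G|$.
\end{proof}

\begin{rem}
Forgetting the action of $G$ does not remove the obstruction. Let $L/K$ be a non-normal cubic extension, and suppose that a finite cover of $X_K(S)$ had orbits of lengths $\log\Nm\mathfrak P$, $\mathfrak P\mid\p$, above each $C_\p$. It would have degree three, and its monodromies would include a transposition and a $3$-cycle. These do not commute, contrary to Theorem 2. So no assignment of finite covers of the spaces $X_K(S)$ to all finite extensions has property {\rm(iii)} of Theorem 1.
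\end{rem}

\end{document}
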